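\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\interior}{int}

\title[Stationary isothermic surfaces for the fractional heat equation]{Stationary isothermic surfaces for the fractional heat equation in bounded and exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional heat equation in a bounded or exterior $\mathcal C^2$ domain, with initial temperature $0$ and exterior temperature $1$. If the boundary of one subdomain is a level surface at all times, we prove that the domain is a ball or the exterior of a ball. This solves the nonlocal ``Matzoh ball soup'' problem for every $s\in(0,1)$.

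When the boundary of the domain is connected, an arbitrarily small piece of such a surface is enough. We also show that the law of the exit time of the isotropic stable process determines the distance of the starting point from the boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with an overdetermined problem for the fractional heat equation, posed in a bounded domain or outside a bounded set. The extra condition is that a level surface of the temperature does not move in time, and the conclusion will be that the conductor is bounded by a sphere.

Let us fix the notation. Throughout, $N\ge2$ and $s\in(0,1)$. For an open set $\Omega\subset\R^N$ we write $F:=\R^N\setminus\Omega$ and $d(x):=\dist(x,F)$, and we suppose that neither $\Omega$ nor $F$ is empty. A \emph{domain} is a connected open set. The temperature $u$ is the bounded solution of
\begin{equation}\label{heat}
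\begin{cases}
\pa_t u+(-\Delta)^s u=0 & \text{in $\Omega\times(0,+\infty)$}\\
u=1 & \text{in $F\times(0,+\infty)$}\\
u=0 & \text{in $\Omega\times\{0\}$}
\end{cases}
\end{equation}
given by the Dirichlet semigroup, see Section~\ref{sec: prelim}. For $x,x'\in\Omega$ we write
\[
x\sim x'\qquad\text{if}\qquad u(x,t)=u(x',t)\quad\text{for every $t>0$},
\]
and we call a set $\Gamma\subset\Omega$ \emph{stationary isothermic} if $x\sim x'$ for all $x,x'\in\Gamma$.
\medskip

We begin with two statements for smooth conductors. They will be deduced from the results of Subsection~\ref{sub: general}, where less is asked of $\Omega$. In the first one, the stationary set bounds a part of the conductor.

\begin{theorem}\label{thm: closed}
Let $\Omega$ be a domain of class $\mathcal C^2$ with bounded boundary, and let $D$ be a non-empty open set with $\overline D\subset\Omega$. If $\pa D$ is stationary isothermic, then $\pa\Omega$ is a sphere.
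\end{theorem}

In the second one, the overdetermined condition is only local.

\begin{theorem}\label{thm: piece}
Let $\Omega$ be the interior or the exterior of a compact connected hypersurface of class $\mathcal C^2$. If $\Omega$ contains a stationary isothermic set of Hausdorff dimension larger than $N-2$, for instance an arbitrarily small piece of a hypersurface, then $\pa\Omega$ is a sphere.
\end{theorem}

No regularity or connectedness is required of $D$ in Theorem~\ref{thm: closed}. The threshold $N-2$ in Theorem~\ref{thm: piece} is optimal, because in a solid of revolution every orbit of the symmetry group is stationary isothermic. An annulus shows that $\pa\Omega$ has to be connected in Theorem~\ref{thm: piece}, and the union of a ball and a concentric annulus shows that $\Omega$ has to be connected in Theorem~\ref{thm: closed}.
\medskip

For the classical heat equation the subject starts with M.~S.~Klamkin \cite{Kl}, who conjectured that the ball is the only bounded conductor all of whose isothermic surfaces are stationary. L.~Zalcman \cite{Za} named this the \emph{Matzoh ball soup} problem, and G.~Alessandrini \cite{Al} solved it. Later, R.~Magnanini and S.~Sakaguchi \cite{MS02} proved that a single stationary surface $\pa D$ is enough, provided that $\Omega$ is bounded and satisfies the exterior sphere condition, and that $D$ satisfies the interior cone condition. They treated exterior domains in \cite{MS07}, gave a proof by moving planes in \cite{MS10}, and removed the exterior sphere condition in \cite{MS13}. Recent variants concern discrete sets of times \cite{CaPi} and non-constant boundary values \cite{BMM}.

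The theorems of Magnanini and Sakaguchi start from the formula of S.~R.~S.~Varadhan \cite{Va},
\begin{equation}\label{varadhan}
-4t\log u(x,t)\to d(x)^2\qquad\text{as $t\to0^+$},
\end{equation}
which shows at once that a stationary isothermic surface is parallel to $\pa\Omega$.

In the nonlocal setting, the symmetry results that we know of are elliptic. M.~M.~Fall and S.~Jarohs \cite{FJ} proved the fractional version of Serrin's theorem by means of comparison principles for anti-symmetric functions. N.~Soave and E.~Valdinoci \cite{SV} carried the method to exterior and annular sets, and proved a Hopf lemma at interior points of the reflection hyperplane. Motivated by stationary isothermic surfaces, G.~Ciraolo, S.~Dipierro, G.~Poggesi, L.~Pollastro and E.~Valdinoci \cite{CDPPV} showed that a bounded set is a ball if its fractional torsion function is constant on a $\mathcal C^1$ surface parallel to the boundary. See also \cite{DPTV}, and \cite{CiPo} for exterior sets.

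In \cite{CDPPV,DPTV,CiPo} it is a hypothesis that the surface is parallel to the boundary, so these results do not apply to \eqref{heat}. To our knowledge, the parabolic problem has remained open for every $s\in(0,1)$. The obstruction is that \eqref{varadhan} fails. Heat reaches $x$ by a single jump, and $u(x,t)/t$ tends to a multiple of $\int_F|x-y|^{-N-2s}dy$, a quantity which depends on the whole of $F$ and does not determine $d(x)$.

\subsection{The general setting}\label{sub: general}

We call an open set $\Omega$ \emph{admissible} if there is $r_0>0$ such that every point of $\pa\Omega$ lies on the boundary of a closed ball of radius $r_0$ contained in $F$. Convex sets and $\mathcal C^{1,1}$ sets with bounded boundary are admissible. The following result takes the place of \eqref{varadhan}.

\begin{theorem}\label{thm: distance}
Let $\Omega$ be an admissible open set with bounded boundary, not necessarily connected. If $x\sim x'$, then $d(x)=d(x')$.
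\end{theorem}

Once this is known, the reflection argument of \cite{SV} becomes available, and it gives the following.

\begin{theorem}\label{thm: main}
Let $\Omega$ be an admissible domain with bounded boundary, and let $D$ be a non-empty open set of class $\mathcal C^1$ with $\overline D\subset\Omega$. If $\pa D$ is stationary isothermic, then $\pa\Omega$ is a sphere.
\end{theorem}

\begin{remark}
To prove Theorem~\ref{thm: distance}, we continue the Laplace transform of $u(x,\cdot)$ to complex values of the parameter. Near the negative axis it splits into a wave, which decays at the exponential rate $d(x)$, and a remainder, which is small on average. If $x\sim x'$, the two waves almost agree along a half-line, and the Phragm\'en--Lindel\"of principle forces them to have the same rate. The splitting of the free resolvent is not new. It is the continuation of Kato's formula \cite{Ka}, and it is familiar in scattering theory, see e.g.\ \cite{Um}. The eigenfunctions of the half-line found by M.~Kwa\'snicki \cite{Kw} have the same structure.
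\end{remark}

\begin{remark}
For $s=1$, the counterpart of Theorem~\ref{thm: main} holds without an exterior ball condition \cite{MS13}. We do not know whether the condition can be dropped for $s<1$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec: prelim} contains the representation formulas and the comparison principle that we need. Theorem~\ref{thm: distance} is proved in Section~\ref{sec: distance}, and Theorem~\ref{thm: main} in Section~\ref{sec: planes}. In Section~\ref{sec: structure} we describe the stationary isothermic sets of a $\mathcal C^2$ conductor and obtain Theorems~\ref{thm: closed} and~\ref{thm: piece}. A uniform resolvent estimate is proved in the appendix.

\section{Definitions and preliminaries}\label{sec: prelim}

In this section $\Omega$ is admissible, and $\pa\Omega$ may be unbounded.

\subsection{Definitions}
The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$. On bounded functions which are smooth near $x$ it is given by
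\[
(-\Delta)^s g(x)=c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{g(x)-g(y)}{|x-y|^{N+2s}}\,dy .
\]
Let $X_t$ be the isotropic $2s$-stable process, generated by $-(-\Delta)^s$, and let $\tau:=\inf\{t\ge0:X_t\in F\}$. The solution of \eqref{heat} is $u(x,t)=\mathbb P_x(\tau\le t)$. For $\lambda>0$ we set
\[
v_\lambda(x):=\lambda\int_0^\infty e^{-\lambda t}u(x,t)\,dt=\E_x\,e^{-\lambda\tau}.
\]
We denote by $G_\lambda$ the convolution kernel of $((-\Delta)^s+\lambda)^{-1}$ in $\R^N$, and we put
\[
Tg(x):=\E_x\int_0^\tau e^{-t}g(X_t)\,dt,\qquad Pg(x):=\E_x\big[e^{-\tau}g(X_\tau);\,\tau<\infty\big].
\]
We use the following standard facts, see \cite{Ch,FOT}. The operator $T$ is symmetric, and $0\le Tg\le G_1*g$ for $g\ge0$. On $L^2(\Omega)$ it equals $(A+1)^{-1}$, where $A\ge0$ is the self-adjoint Dirichlet realization of $(-\Delta)^s$. All boundary points of an admissible set are regular, so $T$ maps bounded Borel functions to functions in $\mathcal C_b(\R^N)$ which vanish in $F$. Finally, the Markov property gives
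\begin{equation}\label{markov}
v_\lambda+(\lambda-1)Tv_\lambda=v_1=1-T1,\qquad G_1*g=Tg+P(G_1*g).
\end{equation}

For $\re z>0$, let $Y_z(y)=(2\pi)^{-N/2}(z/|y|)^{N/2-1}K_{N/2-1}(z|y|)$ be the kernel of $(-\Delta+z^2)^{-1}$. By the asymptotics of Bessel functions,
\begin{equation}\label{Y}
Y_z(y)=\frac1{2z}\Big(\frac{z}{2\pi|y|}\Big)^{\frac{N-1}2}e^{-z|y|}\Big(1+O\Big(\frac1{|z||y|}\Big)\Big),
\end{equation}
uniformly when $|z||y|$ is bounded away from $0$. For $m>0$ the kernel $Y_m$ is positive and radially decreasing, its integral is $m^{-2}$, and by scaling
\begin{equation}\label{Yint}
\int_0^\infty m^{1+2s}\,Y_m(y)\,dm=C|y|^{-N-2s}.
\end{equation}

\subsection{Representation and regularity results}
Let $\C_*:=\C\setminus(-\infty,0]$. By Theorem~\ref{thm: resolvent} in the appendix, the formula $v_\lambda=(I+(\lambda-1)T)^{-1}v_1$ extends $v_\lambda$ to a holomorphic map from $\C_*$ to $\mathcal C_b(\R^N)$, and
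\begin{equation}\label{vbound}
|v_\lambda|\le C_\theta\qquad\text{if $|\arg\lambda|\le\theta<\pi$},
\end{equation}
with $C_\theta$ independent of $\Omega$. In particular, $x\sim x'$ if and only if $v_\lambda(x)=v_\lambda(x')$ for all $\lambda\in[1,2]$, and then this equality holds for all $\lambda\in\C_*$.

For $\lambda\in\C_*$ we define a complex measure $\mu_\lambda$, supported in $F$, by
\begin{equation}\label{mu}
\int\chi\,d\mu_\lambda:=\int_{\R^N}\big(1+(\lambda-1)v_\lambda\big)\,P\chi\,dx .
\end{equation}
Thus $\mu_1\ge0$ and $|\mu_\lambda|\le(1+|\lambda-1|\,\|v_\lambda\|_\infty)\,\mu_1$.

\begin{lemma}\label{lem: mu}
We have $((-\Delta)^s+\lambda)v_\lambda=\mu_\lambda$ in the sense of distributions. If $|\arg\lambda|\le\theta<\pi$, then
\begin{equation}\label{mass}
|\mu_\lambda|(B_r(y))\le C_\theta\,|\lambda|\,r^N\qquad\text{for all $y\in\R^N$ and $r\ge|\lambda|^{-1/(2s)}$},
\end{equation}
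with $C_\theta$ independent of $\Omega$.
\end{lemma}

\begin{proof}
Let $f\in L^1\cap L^\infty$ and take $\chi=G_1*f$ in \eqref{mu}. By \eqref{markov} and the symmetry of $T$,
\begin{equation}\label{weak}
\int G_1*f\,d\mu_\lambda=\int_{\R^N}v_\lambda\,\big(f+(\lambda-1)\,G_1*f\big)\,dx .
\end{equation}
For $\lambda=1$ this says that $G_1*\mu_1=v_1\le1$ a.e., so that $\mu_1(B_1(y))\le C$. The equation follows by choosing $f=((-\Delta)^s+1)\varphi$ with $\varphi\in\mathcal C_c^\infty(\R^N)$. By \eqref{vbound} we obtain \eqref{mass} for $|\lambda|=r=1$. The general case follows by scaling the equation and by covering.
\end{proof}

We parametrize a part of $\C_*$ by
\[
\lambda(z):=e^{i\pi(1-s)}z^{2s},\qquad\re z>0,
\]
so that $\arg\lambda(z)\in(\pi-2\pi s,\pi)$. For $x\in\Omega$ we introduce the \emph{wave part}
\begin{equation}\label{w}
w(x,z):=\frac{z^2}{s\,\lambda(z)}\int Y_z(x-y)\,d\mu_{\lambda(z)}(y),
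\end{equation}
which is holomorphic in $\{\re z>0\}$. We also set
\[
\rho_\lambda(m):=\frac{2\sin\pi s}{\pi}\,\frac{m^{1+2s}}{(\lambda+e^{i\pi s}m^{2s})(\lambda+e^{-i\pi s}m^{2s})}.
\]
If $\lambda>0$, or if $\lambda=\lambda(z)$ with $\pi/4\le\arg z<\pi/2$, then $\lambda$ stays at a positive angle from the two rays $e^{\pm i\pi(1-s)}\R_+$. In both cases, therefore,
\begin{equation}\label{rho}
|\rho_\lambda(m)|\le C\,m^{1+2s}\,(|\lambda|+m^{2s})^{-2}.
\end{equation}

\begin{lemma}\label{lem: split}
Let $x\in\Omega$. If $\pi/4\le\arg z<\pi/2$ and $\lambda=\lambda(z)$, then
\begin{equation}\label{split}
v_\lambda(x)=w(x,z)+\int_0^\infty\rho_\lambda(m)\,(Y_m*\mu_\lambda)(x)\,dm .
\end{equation}
If $\lambda>0$, the same formula holds without the term $w$. Moreover, the functions $v_\lambda$, $\lambda\in[1,2]$, have uniformly bounded holomorphic extensions to a complex neighborhood of $x$.
\end{lemma}

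\begin{proof}
In the first case, the function $a\mapsto(a^s+\lambda)^{-1}$ has exactly one pole in $\C_*$. It lies at $a=-z^2$, and its residue is $z^2/(s\lambda)$. Cauchy's formula on a contour around the negative axis gives
\[
\frac1{|\xi|^{2s}+\lambda}=\frac{z^2}{s\lambda}\,\frac1{|\xi|^2+z^2}+\int_0^\infty\frac{\rho_\lambda(m)}{|\xi|^2+m^2}\,dm .
\]
Hence $G_\lambda=\frac{z^2}{s\lambda}Y_z+\int_0^\infty\rho_\lambda(m)Y_m\,dm$. For $\lambda>0$ there is no pole, and the first term is absent. By \eqref{Yint} and \eqref{rho}, $G_\lambda$ is integrable, and away from the origin it is continuous and $O(|y|^{-N-2s})$.

Given $\varphi\in\mathcal C_c^\infty(\R^N)$, we choose $f=\varphi+(1-\lambda)G_\lambda*\varphi$ in \eqref{weak}, so that $G_1*f=G_\lambda*\varphi$. This gives $v_\lambda=G_\lambda*\mu_\lambda$ a.e. Both sides are continuous in $\Omega$, and \eqref{split} follows.

Finally, $Y_m(y)=\int_0^\infty(4\pi t)^{-N/2}e^{-m^2t-q/(4t)}dt$ is a holomorphic function of $q=|y|^2$ in $\{\re q>0\}$, whose modulus is at most its value at $\re q$. For $\zeta\in\C^N$ close to $x$ and $y\in F$ we have $\re\sum_j(\zeta_j-y_j)^2\ge c(1+|y|^2)$. The last claim then follows from \eqref{Yint}, \eqref{mass} and \eqref{rho}.
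\end{proof}

If $F$ is bounded, then $\mu_1$ is finite, so $v_1=G_1*\mu_1$ is integrable and tends to $0$ at infinity. Consequently $v_1\in L^2(\Omega)$ whenever $\pa\Omega$ is bounded.

\subsection{The half-space}
For $\lambda\in\C_*$ let
\[
\Theta(\lambda):=\exp\Big(\frac1\pi\int_0^\infty\frac{\log(1+\zeta^{2s}/\lambda)}{1+\zeta^2}\,d\zeta\Big).
\]
This function is holomorphic and never vanishes. Let $\xi_t$ be the one-dimensional symmetric $2s$-stable process starting at $0$, and let $M$ be its supremum up to an independent exponential time of rate $\lambda>0$. The formula of G.~Baxter and M.~D.~Donsker \cite{BD} states that $\E\,e^{-M}=1/\Theta(\lambda)$.

\begin{lemma}\label{lem: half}
If $F=\{y_N\ge0\}$, then $d\mu_\lambda=dy'\,dm_\lambda(y_N)$, where
\[
\int_{[0,\infty)}e^{-t}\,dm_\lambda(t)=\lambda\,\Theta(\lambda)\qquad\text{for every $\lambda\in\C_*$}.
\]
\end{lemma}

\begin{proof}
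The product form comes from translation invariance. Both sides of the identity are holomorphic, so we may take $\lambda>0$. By \eqref{mu} with $\lambda=1$ and scaling, $\int\chi\,d\mu_\lambda=\lambda\int\E_x[e^{-\lambda\tau}\chi(X_\tau)]\,dx$. For $a\in\R$, let $\sigma_a$ be the first time at which $\xi_t\ge a$. The strong Markov property gives the Pecherskii--Rogozin identity
\[
\E\big[e^{-(M-a)};\,M\ge a\big]=\E\big[e^{-\lambda\sigma_a-(\xi_{\sigma_a}-a)}\big]\;\E\,e^{-M}\qquad\text{for a.e.\ $a$}.
\]
Integrating over $a\in\R$, we find $1=\lambda^{-1}\int e^{-t}dm_\lambda(t)\cdot\E\,e^{-M}$.
\end{proof}

\subsection{Comparison principles}
The next statement combines the maximum principles of \cite{FJ} with the Hopf lemma on the hyperplane of \cite[Proposition 2.2]{SV}. Our functions are smooth where the equation holds, so a short proof is possible. Similar arguments appear in \cite{LC,DPTV}.

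\begin{proposition}\label{prop: hopf}
Let $H=\{x_N>0\}$, let $x^*$ be the reflection of $x$ across $\pa H$, and let $U=U^*$ be open. Let $W\in\mathcal C(\R^N)\cap\mathcal C^\infty(U)$ tend to $0$ at infinity and satisfy
\[
\begin{cases}
(-\Delta)^sW+W=0 & \text{in $U$}\\
W(x^*)=-W(x) & \text{in $\R^N$}\\
W\ge0 & \text{in $H\setminus U$}.
\end{cases}
\]
If $W\not\equiv0$, then $W>0$ in $U\cap H$ and $\pa_NW>0$ on $U\cap\pa H$.
\end{proposition}

\begin{proof}
Let $J(y):=c_{N,s}|y|^{-N-2s}$. If the first claim fails, the minimum of $W$ over $\overline H$ is non-positive and is attained at some $x\in U\cap H$. There
\[
0=\int_H\big(W(x)-W(y)\big)\big(J(x-y)-J(x-y^*)\big)dy+W(x)\Big(1+2\int_HJ(x-y^*)\,dy\Big).
\]
Both terms are non-positive, so both vanish, and $W\equiv0$.

Thus $W\ge0$ in $H$, and $\pa_NW\ge0$ on $U\cap\pa H$. Suppose that $\pa_NW(p)=0$ at a point $p$ of this set. Then $p$ minimizes $\pa_NW$ on $U\cap\pa H$. Together with anti-symmetry, this shows that all derivatives of $W$ of order at most two vanish at $p$. If $\eta_\eps$ is a cut-off function at scale $\eps$ around $p$, it follows that $|(-\Delta)^s\pa_N(\eta_\eps W)|\le C\eps^{2-2s}$. We differentiate the equation at $p$ and let $\eps\to0$, obtaining
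\[
0=-c_{N,s}(N+2s)\int_{\R^N}\frac{y_N\,W(y)}{|y-p|^{N+2s+2}}\,dy<0,
\]
which is absurd.
\end{proof}

\section{The distance from the boundary}\label{sec: distance}

In this section we prove Theorem~\ref{thm: distance}. The set $\Omega$ is admissible with bounded boundary, and $x\in\Omega$. Constants may depend on $\Omega$ and $x$.

We shall compare the wave part \eqref{w} with the geometric quantity
\[
b(x,\kappa):=\kappa^2\int_FY_\kappa(x-y)\,dy,\qquad\kappa\ge1 .
\]
The set $F$ contains a ball tangent to $B_{d(x)}(x)$, so that $|F\cap B_{d(x)+1/\kappa}(x)|\ge c\kappa^{-(N+1)/2}$. Hence \eqref{Y} gives
\begin{equation}\label{b}
c\le e^{\kappa d(x)}\,b(x,\kappa)\le C\kappa^{(N+1)/2}.
\end{equation}

The first step is to show that, on the line $\re z=1$, the last term in \eqref{split} is small on average.

\begin{lemma}\label{lem: line}
The following estimates hold:
\begin{itemize}
\item[($i$)] $|e^{d(x)z}\,w(x,z)|\le C|z|^{(N+3)/2}$ for $\re z\ge1$;
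\item[($ii$)] $\displaystyle\int_1^L\big|v_{\lambda(1+i\kappa)}(x)-w(x,1+i\kappa)\big|\,d\kappa\le CL^{1-s}$ for $L\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a Borel function on $F$ with $\|\chi\|:=\sup_F|\chi|+\int|\chi|\,d\mu_1<\infty$. Then $\|P\chi\|_{L^1}\le\|\chi\|$. Since $|P\chi|\le v_1\sup_F|\chi|$, also $\|P\chi\|_{L^2(\Omega)}\le C\|\chi\|$. For $\lambda$ close to $1$, the Neumann series gives $v_\lambda=v_1-(\lambda-1)(A+\lambda)^{-1}v_1$ in $\Omega$, while $v_\lambda=v_1$ in $F$. By \eqref{mu} and the spectral theorem for $A^{1/(2s)}$,
\begin{equation}\label{spectral}
\int\chi\,d\mu_\lambda=\int\big(1+(\lambda-1)v_1\big)P\chi\,dx-(\lambda-1)^2\int_{[0,\infty)}\frac{d\sigma_\chi(k)}{k^{2s}+\lambda}.
\end{equation}
Here the complex measure $\sigma_\chi$ does not depend on $\lambda$, and its total variation is at most $\|v_1\|_{L^2(\Omega)}\|P\chi\|_{L^2(\Omega)}\le C\|\chi\|$. By analytic continuation, \eqref{spectral} holds in $\C_*$.

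Now $-\lambda(z)=\zeta^{2s}$, where $\zeta=-iz$ and $\arg\zeta\in(-\pi,0)$. For $k\ge0$, $|\zeta|=1$ and $\arg\zeta\in[-\pi,0]$, the difference $k^{2s}-\zeta^{2s}$ vanishes only at $k=\zeta=1$, and near that point its modulus is comparable to $|k-\zeta|$. By homogeneity,
\[
|k^{2s}+\lambda(z)|\ge c\,|z|^{2s-1}\min\{|z-ik|,|z|\}.
\]
Therefore, for $\re z\ge1$,
\begin{equation}\label{key}
\Big|\int\chi\,d\mu_{\lambda(z)}\Big|\le C|z|^{2s}\Big(\|\chi\|+\int\frac{|z|}{|z-ik|}\,d|\sigma_\chi|(k)\Big).
\end{equation}

For ($i$) we take $\chi=e^{d(x)z}Y_z(x-\cdot)$. By \eqref{Y} and \eqref{mass} we have $\|\chi\|\le C|z|^{(N-3)/2}$, and it suffices to use $|z-ik|\ge1$ in \eqref{key}.

For ($ii$) we take $\chi_m=Y_m(x-\cdot)$. By \eqref{Yint} and \eqref{mass}, $\int_0^\infty m^{1+2s}\|\chi_m\|\,dm$ is finite. Moreover $\int_L^{2L}|1+i\kappa-ik|^{-1}d\kappa\le C\log(2+L)$, uniformly in $k$. Thus \eqref{split}, \eqref{rho} and \eqref{key} give
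\begin{align*}
\int_L^{2L}\big|v_{\lambda(1+i\kappa)}(x)-w(x,1+i\kappa)\big|\,d\kappa
&\le\frac{C}{L^{4s}}\int_0^\infty m^{1+2s}\int_L^{2L}\Big|\int\chi_m\,d\mu_{\lambda(1+i\kappa)}\Big|\,d\kappa\,dm\\
&\le CL^{1-2s}\log(2+L)\le CL^{1-s}.
\end{align*}
The claim follows by summing over dyadic intervals.
\end{proof}

Closer to the real axis, the size of $w$ is governed by $b$.

\begin{lemma}\label{lem: sector}
If $|\arg z|\le\pi/4$ and $\kappa:=\re z\ge1$, then $|w(x,z)|\le C\,b(x,\kappa)$.
\end{lemma}

\begin{proof}
We cover $F$ by balls $B$ of radius $1/\kappa$, centered in $F$ and with bounded overlap. By admissibility $|F\cap B|\ge c\kappa^{-N}$, so that $|\mu_{\lambda(z)}|(B)\le C|\lambda(z)|\,|F\cap B|$ by \eqref{mass}. By \eqref{Y}, we have $|Y_z(x-y)|\le CY_\kappa(x-\tilde y)$ for all $y,\tilde y\in F\cap B$. It remains to sum over the balls.
\end{proof}

On the real axis we need to know that the integral in \eqref{w} has no cancellation. Since $\mu_{\lambda(\kappa)}$ is a complex measure, we obtain this from a blow-up and from Lemma~\ref{lem: half}.

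\begin{lemma}\label{lem: real}
Let $\lambda_0:=e^{i\pi(1-s)}$ and $c_s:=\Theta(\lambda_0)/s\ne0$. Then
\[
w(x,\kappa)=\big(c_s+o(1)\big)\,b(x,\kappa)\qquad\text{as $\kappa\to+\infty$}.
\]
\end{lemma}

\begin{proof}
We take $x=0$ and write $R=d(0)$ and $\mathcal N:=\{e\in\mathbb S^{N-1}:Re\in F\}$.

\emph{Step 1) The boundary is flat near the nearest points.} Let $e\in\mathcal N$, $y_0=Re$ and $\eps\in(0,1)$. We claim that there is $\delta>0$ such that, for $y\in\pa\Omega\cap B_\delta(y_0)$ and $p\in B_\delta(y_0)$,
\begin{equation}\label{flat}
\begin{split}
(p-y)\cdot e>\eps|p-y|\quad&\Longrightarrow\quad p\in\interior F,\\
(p-y)\cdot e<-\eps|p-y|\quad&\Longrightarrow\quad p\in\Omega .
\end{split}
\end{equation}
The exterior ball at $y$ is disjoint from $B_R(0)$, so its center tends to $y_0+r_0e$ as $y\to y_0$. This gives the first implication for small $\delta$, and we may assume that it holds in $B_{3\delta}(y_0)$. Suppose that the second one fails. Since $p\in F$ and $p-2\delta e\in B_R(0)$, there is a point $p'=p-te\in\pa\Omega$ with $0\le t\le2\delta$. Then $(y-p')\cdot e>\eps|y-p'|$, so $y\in\interior F$ by the first implication. This is impossible.

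\emph{Step 2) Blow-up.} Let $\kappa_n\to+\infty$, and let $\omega_n\in\mathbb S^{N-1}$ tend to $e\in\mathcal N$. Let $y_n$ be the first point of $F$ on the ray $\R_+\omega_n$. Thanks to the exterior ball at $y_0=Re$, this point exists for large $n$, and $y_n\to y_0$. Set $F_n:=\kappa_n(F-y_n)$ and $F_\infty:=\{\xi\cdot e\ge0\}$. We use the superscripts $n$ and $\infty$ for the objects associated with these sets. By \eqref{flat}, for all $\eta,L>0$ and for large $n$,
\[
\{\xi\cdot e\ge\eta\}\cap B_L\subset F_n\cap B_L\subset\{\xi\cdot e\ge-\eta\}.
\]

Let the process start at a point with $\xi\cdot e<0$, and let $\sigma_a$ be the first time at which $X_t\cdot e\ge a$. These times are finite and monotone in $a$, and by scaling their law is continuous at $a=0$. Hence $\sigma_{\pm\eta}\to\sigma_0$ almost surely as $\eta\to0$. Paths are bounded on bounded time intervals, so almost surely $\sigma_{-\eta}\le\tau^n\le\sigma_\eta$ for large $n$. Thus $\tau^n\to\tau^\infty$. It follows that $v^n_\lambda\to v^\infty_\lambda$ outside $\pa F_\infty$ for every $\lambda>0$. By \eqref{vbound} and Vitali's theorem, the same is true for $\lambda=\lambda_0$. By Lemma~\ref{lem: mu}, the measures $\mu^n_{\lambda_0}$ have uniformly bounded variation on unit balls and converge vaguely to $\mu^\infty_{\lambda_0}$.

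\emph{Step 3) Thin cones.} For $\omega\in\mathbb S^{N-1}$ let
\begin{gather*}
\chi_{\kappa,\omega}(y):=\Big(1-\kappa\Big|\frac y{|y|}-\omega\Big|\Big)_+Y_\kappa(y),\\
I(\kappa,\omega):=\frac1{\lambda(\kappa)}\int\chi_{\kappa,\omega}\,d\mu_{\lambda(\kappa)},\qquad
I_0(\kappa,\omega):=\int_F\chi_{\kappa,\omega}\,dy .
\end{gather*}
We claim that $I/I_0\to\Theta(\lambda_0)$ along any sequence $(\kappa_n,\omega_n)$ as in Step 2. By scaling,
\[
\frac{I(\kappa_n,\omega_n)}{I_0(\kappa_n,\omega_n)}=\frac{\int\psi_n\,d\mu^n_{\lambda_0}}{\lambda_0\int_{F_n}\psi_n\,d\xi},
\qquad\text{where}\quad\psi_n(\xi):=\frac{\chi_{\kappa_n,\omega_n}(y_n+\xi/\kappa_n)}{Y_{\kappa_n}(y_n)}.
\]
By \eqref{Y}, $\psi_n(\xi)\to(1-|\xi'|/R)_+\,e^{-\xi\cdot e}$ locally uniformly, where $\xi'$ is the component of $\xi$ orthogonal to $e$.

To pass to the limit we need a majorant. Let $\xi\in F_n$ with $\psi_n(\xi)\ne0$, and put $y=y_n+\xi/\kappa_n$ and $t=\kappa_n(|y|-|y_n|)$. Then $|\xi-ty/|y||\le|y_n|\le C$, and $y/|y|$ is close to $e$. If $t<0$, then $R\le|y|<|y_n|$, so $y$ is close to $y_0$. In this case \eqref{flat} gives $\xi\cdot e\ge-|\xi|/2$, which forces $t\ge-C$. In all cases, therefore, $\psi_n(\xi)\le Ce^{-t}\le Ce^{-|\xi|}$. The claim now follows from Step 2 and Lemma~\ref{lem: half}.

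\emph{Step 4) Summation.} Let $\eps>0$. By Step 3 and compactness, there is an open neighborhood $V$ of $\mathcal N$ in $\mathbb S^{N-1}$ such that $|I-\Theta(\lambda_0)I_0|\le\eps I_0$ for $\omega\in V$ and large $\kappa$. There is also $\delta>0$ such that $\chi_{\kappa,\omega}$ vanishes in $F\cap B_{R+\delta}$ for $\omega\notin V$ and large $\kappa$. Now $\int_{\mathbb S^{N-1}}\chi_{\kappa,\omega}\,d\omega$ equals $Y_\kappa$ times a positive constant depending only on $\kappa$. We integrate in $\omega$ and use \eqref{Y} and \eqref{mass} outside $B_{R+\delta}$. This gives
\[
|w(0,\kappa)-c_s\,b(0,\kappa)|\le\frac\eps s\,b(0,\kappa)+Ce^{-(R+\delta/2)\kappa}.
\]
By \eqref{b}, the last term is $o(b(0,\kappa))$.
\end{proof}

We can now move the information $x\sim x'$ from the line $\re z=1$ to the real axis.

\begin{proposition}\label{prop: ratio}
If $x\sim x'$, then $\displaystyle\limsup_{\kappa\to+\infty}\frac{b(x',\kappa)}{b(x,\kappa)}\ge1$.
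\end{proposition}

\begin{proof}
Suppose that $b(x',\kappa)\le\vartheta\,b(x,\kappa)$ for all large $\kappa$, with $\vartheta<1$. By \eqref{b}, $d(x')\ge d(x)=:R$. We define
\begin{gather*}
g(z):=\int_1^ze^{R\zeta}\big(w(x,\zeta)-w(x',\zeta)\big)\,d\zeta,\\
\beta(\kappa):=\int_1^\kappa e^{Rt}\,b(x,t)\,dt,\qquad\gamma:=\limsup_{\kappa\to+\infty}\frac{\log\beta(\kappa)}{\log\kappa}.
\end{gather*}
By \eqref{b} we have $1\le\gamma<\infty$. Let $\eps=s/6$, and consider the sector
\[
S:=\{z:-\pi/4<\arg(z-1)<\pi/2\}.
\]
By Lemma~\ref{lem: line}($i$), the holomorphic function $g$ grows at most polynomially in $\overline S$.

On the vertical side of $S$ we use the identity $v_\lambda(x)=v_\lambda(x')$ and Lemma~\ref{lem: line}($ii$), which give
\[
|g(z)|\le C|z|^{1-s}\le C|z|^{\gamma+\eps-s}.
\]
On the other side, Lemma~\ref{lem: sector} gives
\[
|g(z)|\le C\beta(\re z)\le C|z|^{\gamma+\eps}.
\]
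The function $\arg z\,\log|z|=\frac12\operatorname{Im}(\log z)^2$ is harmonic. On the two sides of $S$, $\arg z$ equals $\pi/2+O(1/|z|)$ and $-\pi/4+O(1/|z|)$, respectively. Hence the subharmonic function
\[
\log|g(z)|-\Big(\gamma+\eps-\frac{4s}{3\pi}\Big(\arg z+\frac\pi4\Big)\Big)\log|z|
\]
is bounded above on $\pa S$, and it is at most $C\log(2+|z|)$ in $S$. By the Phragm\'en--Lindel\"of principle it is bounded above in $S$. On the real axis this means that
\[
|g(\kappa)|\le C\kappa^{\gamma+\eps-s/3}=C\kappa^{\gamma-s/6}.
\]

On the other hand, Lemma~\ref{lem: real} shows that $\re\big(g'(\kappa)/c_s\big)\ge\frac{1-\vartheta}2\,\beta'(\kappa)$ for large $\kappa$. Therefore $\beta(\kappa)\le C(1+|g(\kappa)|)\le C\kappa^{\gamma-s/6}$, against the definition of $\gamma$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm: distance}]
If $x\sim x'$ and, say, $d(x')>d(x)$, then $b(x',\kappa)/b(x,\kappa)\to0$ by \eqref{b}. This contradicts Proposition~\ref{prop: ratio}.
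\end{proof}

\section{The overdetermined problem in bounded and exterior domains}\label{sec: planes}

Here we prove Theorem~\ref{thm: main}. By Theorem~\ref{thm: distance}, there is $R>0$ such that $d=R$ on $\pa D$. We first show, as in \cite[Lemma 2.1]{MS13}, that $\pa D$ is parallel to the whole of $\pa\Omega$. Then we reflect the potential $v_1$ as in \cite{SV}, and treat the critical position as in \cite{MS10,CDPPV,CiPo}.

\begin{lemma}\label{lem: parallel}
The domain $\Omega$ is of class $\mathcal C^{1,1}$. If $\nu$ is its inner unit normal, the map $\Pi(y):=y+R\nu(y)$ sends $\pa\Omega$ injectively into $\pa D$, and $\nu(y)$ is normal to $\pa D$ at $\Pi(y)$.
\end{lemma}

\begin{proof}
Every segment from $D$ to $F$ crosses $\pa D$, so $d\ge R$ in $\overline D$. Thus the open set $\Omega':=\{\dist(\cdot,\overline D)<R\}$ is contained in $\Omega$. Let $n$ be the outer unit normal of $D$. If $p\in\pa D$ and $y\in F$ is a nearest point to $p$, then $B_R(y)$ touches $\overline D$ from outside at $p$. Hence $y=p+Rn(p)$, and the nearest point is unique.

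Every point of $\pa\Omega'$ has distance $R$ from $\overline D$, so it has the form $p+Rn(p)$ and belongs to $F$. Since $\Omega$ is connected, $\Omega=\Omega'$. Therefore every $y\in\pa\Omega$ equals $p+Rn(p)$ for some $p\in\pa D$, and it is touched from inside by $B_R(p)$. Uniform balls on both sides imply that $\Omega$ is $\mathcal C^{1,1}$, with $\nu(y)=-n(p)$ and $\Pi(y)=p$. Injectivity follows from the uniqueness of the nearest point.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm: main}]
Exactly one of the sets $\Omega$ and $F$ is bounded. In the first case we put $\mathcal O:=\Omega$ and $\phi:=1-v_1$. In the second case we put $\mathcal O:=\interior F$ and $\phi:=v_1$. Then $\mathcal O$ is a bounded open set of class $\mathcal C^1$, with $\pa\mathcal O=\pa\Omega$. The function $\phi$ is continuous, takes values in $[0,1]$, tends to $0$ at infinity, and is constant on $\pa D$.

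Fix a direction, say $e_N$. By the geometric lemma of the moving planes method \cite[Section 5.2]{Fr}, there is a critical position, which we may take to be $\{x_N=0\}$, with the following properties. For every $\ell\ge0$, the reflection of $\mathcal O\cap\{x_N>\ell\}$ across $\{x_N=\ell\}$ is contained in $\mathcal O$. Moreover, with the notation of Proposition~\ref{prop: hopf}, at least one of the following occurs:
\begin{itemize}
\item[($i$)] there is $y\in\pa\Omega\cap H$ such that $y^*\in\pa\Omega$ and $\nu(y^*)=\nu(y)^*$;
\item[($ii$)] there is $y\in\pa\Omega\cap\pa H$ such that $\nu(y)\cdot e_N=0$.
\end{itemize}

Let $W(x):=\phi(x^*)-\phi(x)$ and $U:=\Omega\cap\Omega^*$. By Lemmas~\ref{lem: mu} and~\ref{lem: split}, $W$ is smooth in $U$ and solves $(-\Delta)^sW+W=0$ there. Let $x\in H\setminus U$. If $\Omega$ is bounded, then $\Omega\cap H\subset\Omega^*$, so $x\in F$ and $\phi(x)=0$. If $F$ is bounded, then $F\cap H\subset F^*$, so $x^*\in F$ and $\phi(x^*)=1$. In both cases $W(x)\ge0$, and Proposition~\ref{prop: hopf} applies. Suppose that $W\not\equiv0$.

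\emph{Case 1) Alternative ($i$) occurs.} By Lemma~\ref{lem: parallel}, the points $p=\Pi(y)$ and $p^*=\Pi(y^*)$ are distinct and lie on $\pa D$. One of them belongs to $U\cap H$, and $W$ vanishes there. This is a contradiction.

\emph{Case 2) Alternative ($ii$) occurs.} Now $p=\Pi(y)\in U\cap\pa H$, and $e_N$ is tangent to $\pa D$ at $p$. Hence $\pa_NW(p)=-2\pa_N\phi(p)=0$, which is again a contradiction.

So $W\equiv0$. Since $F=\{v_1=1\}$, the set $\mathcal O$ is symmetric with respect to $\pa H$. The direction was arbitrary, and every hyperplane of symmetry contains the barycenter of $\mathcal O$. Hence $\mathcal O$ is invariant under rotations about this point. Finally, the inclusions for $\ell\ge0$ show that $\mathcal O$ contains the segment $[x^*,x]$ for every $x\in\mathcal O\cap H$. Thus $\mathcal O$ is a ball.
\end{proof}

\section{Stationary isothermic sets in smooth domains}\label{sec: structure}

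In this section $\Omega$ is of class $\mathcal C^2$, with bounded boundary. We fix $x_0\in\Omega$ and study
\[
Z:=\{x\in\Omega:x\sim x_0\}.
\]
Our aim is to show that, if $Z$ is large enough, it has the regularity required in Theorem~\ref{thm: main}.

By Theorem~\ref{thm: distance}, $Z$ is a compact subset of $\{d=R\}$, where $R=d(x_0)$. In particular it has empty interior. It is the zero set of
\[
\Phi(x):=\int_1^2\big(v_\lambda(x)-v_\lambda(x_0)\big)^2d\lambda,
\]
which is real analytic in $\Omega$ by Lemma~\ref{lem: split}. We recall that the zero set of a real analytic function is a locally finite union of analytic submanifolds \cite{BM}.

As before, let $\Pi(y):=y+R\nu(y)$ for $y\in\pa\Omega$. The differential of $\Pi$ at $y$ has eigenvalues $1-Rk_j(y)$, where $k_1,\dots,k_{N-1}$ are the principal curvatures of $\pa\Omega$. For $x\in Z$, the set $\Pi^{-1}(x)$ consists of the points of $F$ nearest to $x$, and $1-Rk_j\ge0$ at these points. We set
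\[
a(x):=\sum_{y\in\Pi^{-1}(x)}\ \prod_{j=1}^{N-1}\big(1-Rk_j(y)\big)^{-1/2}\in(0,+\infty].
\]
The same product appears in \cite{MS02}, where its constancy comes from a balance law for the heat equation. Here it comes from Proposition~\ref{prop: ratio}.

\begin{lemma}\label{lem: amplitude}
The function $a$ is constant on $Z$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: ratio}, applied to $(x,x')$ and to $(x',x)$, it suffices to show that $e^{R\kappa}b(x,\kappa)\to a(x)/2$ for $x\in Z$. Near a point of $\Pi^{-1}(x)$ we use principal coordinates, in which $x=Re_N$ and $F$ consists of the points $y=(y',h(y')-t)$ with $t\ge0$. Here $h(y')=\frac12\sum_jk_jy_j^2+o(|y'|^2)$, so that
\[
|x-y|=R+t+\frac1{2R}\sum_j(1-Rk_j)\,y_j^2+o(t+|y'|^2).
\]
We rescale $t$ by $\kappa^{-1}$ and $y'$ by $\kappa^{-1/2}$. By \eqref{Y}, the integrand of $e^{R\kappa}b(x,\kappa)$, including the Jacobian, converges pointwise to
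\[
\tfrac12\,(2\pi R)^{-\frac{N-1}2}\exp\Big(-t-\frac1{2R}\sum_j(1-Rk_j)\,y_j^2\Big),
\]
whose integral is $\frac12\prod_j(1-Rk_j)^{-1/2}$. If some factor $1-Rk_j$ vanishes at some nearest point, Fatou's lemma gives the limit $+\infty$. Otherwise the nearest points are isolated, hence finite in number. Dominated convergence applies near each of them, and the rest of $F$ gives an exponentially small contribution.
\end{proof}

\begin{lemma}\label{lem: structure}
Suppose that $Z$ has Hausdorff dimension larger than $N-2$. Let $x\in Z$ and $y\in\Pi^{-1}(x)$. Then $\Pi$ maps a neighborhood of $y$ in $\pa\Omega$ diffeomorphically onto a $\mathcal C^1$ hypersurface $M$, and one of the following holds:
\begin{itemize}
\item[($i$)] $Z=M$ in a neighborhood of $x$;
\item[($ii$)] $Z$ has dimension at most $N-2$ in a neighborhood of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1) The constant $a$ is finite.} The set $Z$ contains a piece $S$ of an analytic hypersurface, with unit normal $n$. Since $d=R$ on $S$, the points of $F$ nearest to $p\in S$ are among $y_\pm(p):=p\pm Rn(p)$. The sets $\{p\in S:y_\pm(p)\in F\}$ are closed in $S$. After shrinking $S$, we may assume that each of them is either empty or equal to $S$. In the latter case $y_\pm$ is a $\mathcal C^1$ map from $S$ to $\pa\Omega$ with $\Pi\circ y_\pm=\mathrm{id}$, so the differential of $\Pi$ at $y_\pm(p)$ has rank $N-1$. Thus $a$ is finite on $S$, and hence on $Z$ by Lemma~\ref{lem: amplitude}.

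\emph{Step 2) Near $x$, the set $Z$ is contained in $M$.} By Step 1, $\Pi^{-1}(x)=\{y_1,\dots,y_m\}$ is finite, and $\Pi$ is an embedding on suitable disjoint neighborhoods $V_i$ of the points $y_i$. Let $x'\in Z$ be close to $x$. Each point of $\Pi^{-1}(x')$ is close to some $y_i$, and there is at most one such point in each $V_i$. So each term of the sum $a(x')$ is close to the corresponding term of $a(x)$. These terms are positive and $a(x')=a(x)$, so no term can be missing. Hence $x'\in\Pi(V_i)$ for every $i$.

\emph{Step 3) The alternative.} We use the classical parity argument for real analytic sets. Choose coordinates $(\xi',\xi_N)$ centered at $x$, in which $M$ is a graph over the variables $\xi'$. By Step 2, $\Phi(0,\cdot)\not\equiv0$. By the Weierstrass preparation theorem, near $x$ the set $Z$ is the zero set of a Weierstrass polynomial $Q(\xi',\xi_N)$ in $\xi_N$ with real analytic coefficients. After removing repeated factors, we may assume that its discriminant $\mathcal D(\xi')$ does not vanish identically. By Step 2, for small $\xi'$ the polynomial $Q(\xi',\cdot)$ vanishes at no more than one real point, and this point lies on $M$.

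If the degree of $Q$ is odd, there is a real root for every small $\xi'$, and ($i$) holds. If the degree is even and $\mathcal D(\xi')\ne0$, the number of distinct real roots is even, hence zero. Then $Z$ is locally contained in the part of $M$ lying above $\{\mathcal D=0\}$, and ($ii$) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: closed}}
Take $x_0\in\pa D$ and let $D':=\interior\overline D$, so that $\emptyset\ne\pa D'\subset\pa D\subset Z$. Every ball centered on $\pa D'$ meets both $D'$ and $\R^N\setminus\overline D$, so it is disconnected by $\pa D'$. A closed set of dimension less than $N-1$ cannot disconnect a ball. Hence Lemma~\ref{lem: structure} applies, and alternative ($i$) holds at every point of $\pa D'$. Near such a point, each of the two sides of $M$ is contained either in $D'$ or in $\R^N\setminus\overline D$, and both possibilities occur. So $D'$ is of class $\mathcal C^1$, and we conclude by Theorem~\ref{thm: main}. \qed

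\subsection{Proof of Theorem~\ref{thm: piece}}
Take $x_0$ in the given stationary set, so that Lemma~\ref{lem: structure} applies. Let $\Sigma$ be the interior of $\Pi^{-1}(Z)$ relative to $\pa\Omega$. Alternative ($ii$) cannot hold at all points of the compact set $Z$, so $\Sigma\ne\emptyset$.

Let $y\in\overline\Sigma$. Then $x=\Pi(y)\in Z$, and $\Pi$ is an embedding near $y$. Hence $Z$ has dimension $N-1$ in every neighborhood of $x$. So alternative ($i$) holds at $x$, and $y\in\Sigma$. Since $\pa\Omega$ is connected, $\Sigma=\pa\Omega$.

It follows that $Z=\Pi(\pa\Omega)$ is a compact connected embedded hypersurface of class $\mathcal C^1$. By the Jordan--Brouwer theorem, $Z$ is the common boundary of the two components of its complement. The connected set $F$ lies in one of them, and Theorem~\ref{thm: main} applies with $D$ equal to the other one. \qed

\begin{remark}
If $N=2$, it is enough in Theorem~\ref{thm: piece} that the stationary isothermic set be infinite, because an infinite compact analytic set contains a curve.
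\end{remark}

\appendix

\section{A uniform resolvent estimate}

We prove here the facts used at the beginning of Subsection 2.2. The comparison between the spectral radii on $L^2$ and on $\mathcal C_b$ follows an idea of B.~A.~Barnes \cite{Ba}. We give the details because the constants have to be independent of $\Omega$.

\begin{theorem}\label{thm: resolvent}
For every admissible $\Omega$ and every $\lambda\in\C_*$, the operator $I+(\lambda-1)T$ is invertible on $\mathcal C_b(\R^N)$. The function $v_\lambda=(I+(\lambda-1)T)^{-1}v_1$ satisfies \eqref{vbound}, with $C_\theta$ depending only on $N$, $s$ and $\theta$.
\end{theorem}

\begin{proof}
Fix $\lambda\in\C_*\setminus\{1\}$, so that $t_0:=1/(1-\lambda)\notin[0,1]$. Fix an integer $m>N/(4s)$, so that the $m$-fold convolution of $G_1$ belongs to $L^2$. By Runge's theorem there is a polynomial $p(t)$, divisible by $t^m$, with $p(t_0)=1$ and $|p|\le1/2$ on $[0,1]$. Let $S:=p(T)$, and let $S_n(x,y)$ be the kernel of $S^n$.

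The norm of $S$ on $L^2$ is at most $1/2$. The kernel of $T$ is dominated by $G_1(x-y)$, and $\int G_1(y)(1+|y|^s)\,dy<\infty$. Therefore
\begin{equation}\label{A1}
\|S_n(x,\cdot)\|_{L^2}\le C\,2^{-n},\qquad\int|S_1(x,y)|\,(1+|x-y|^s)\,dy\le C,
\end{equation}
with $C$ independent of $x$, $n$ and $\Omega$. Let $\alpha_n$ be the supremum, over all admissible sets, of the norm of $S^n$ on $\mathcal C_b$. This sequence is finite and submultiplicative, so $\alpha:=\lim\alpha_n^{1/n}$ exists. We claim that $\alpha<1$.

Let $\alpha'>\alpha$, so that $\alpha_n\le C(\alpha')^n$. Given $x$ and $r$, consider the operator of multiplication by $\omega(y):=\min\{|y-x|,r\}^s$. By \eqref{A1}, the commutator $[S,\omega]$ has norm at most $C$ on $\mathcal C_b$. We evaluate $[S^n,\omega]=\sum_{j=0}^{n-1}S^j[S,\omega]S^{n-1-j}$ at the point $x$, where $\omega$ vanishes, and find
\[
r^s\int_{|y-x|\ge r}|S_n(x,y)|\,dy\le Cn(\alpha')^n .
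\]
In $B_r(x)$ we use the Cauchy--Schwarz inequality and \eqref{A1}. Altogether,
\[
\alpha_n\le Cr^{N/2}2^{-n}+Cn(\alpha')^nr^{-s}.
\]
The choice $r=2^{n/N}$ gives $\alpha\le\max\{2^{-1/2},2^{-s/N}\alpha'\}$. Letting $\alpha'\to\alpha$, we obtain the claim.

Thus $I-S$ is invertible on $\mathcal C_b$, with a bound independent of $\Omega$. Since $1+(\lambda-1)t$ divides $1-p(t)$, the same is true of $I+(\lambda-1)T$. By the Neumann series, the inverse is holomorphic in $\lambda$ and the bound is locally uniform in $\C_*$. This proves \eqref{vbound} for $|\lambda|=1$. The general case follows from the scaling identity $v^\Omega_\lambda(rx)=v^{\Omega/r}_{r^{2s}\lambda}(x)$, which holds for $\lambda>0$ and hence in $\C_*$.
\end{proof}

\end{document}
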